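# Reconstruction of Liouvillian Superoperators from a Single Trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free evolution of one initial state of an open system generically determines its complete master equation, provided the environment has a known finite dimension. Apart from a twofold ambiguity for qubits, it also determines the system–environment Hamiltonian. We find the number of expectation values required to within one, and give a polynomial-time algorithm for pure initial states. Three examples show why the hypotheses are needed.

---

A master equation predicts the evolution of every state of an open system, and it is normally inferred by preparing a complete set of states. We consider a system $S$ of dimension $d\ge2$ and an environment $E$ of dimension $n\ge2$. Together they form a closed system of dimension $D=dn$ with an unknown time-independent Hamiltonian $H$, on which no structure is imposed. A joint initial state $\rho_{SE}$ produces the *trajectory*

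$$\rho(t)={\rm Tr}_E\big[e^{-iHt}\rho_{SE}\,e^{iHt}\big].\tag{1}$$

For product states $\rho_{SE}=\rho_S\otimes\rho_E$ with fixed $\rho_E$, Eq. (1) defines the dynamical map $\rho(t)={\cal T}(t)\rho_S$ and the convolutionless master equation

$$\dot\rho(t)={\cal L}(t)\rho(t),\qquad {\cal L}(t)=\dot{\cal T}(t)\,{\cal T}(t)^{-1}.\tag{2}$$

The Liouvillian ${\cal L}$ exists away from the isolated zeros of $\det{\cal T}$, and ${\cal L}$ and ${\cal T}$ determine each other. Our question is *whether ${\cal L}(t)$ can be reconstructed from the trajectory of only one initial state.*

Bužek [1] reconstructed ${\cal L}(t)$ in this model by process tomography [2], following $d^2$ known initial states through the times of interest. Transfer tensors [3] and quantum process identification [4] extrapolate in time, but also use a complete set of preparations to obtain the full map. Hidden degrees of freedom can be identified with control fields [5,6] or with ancillas and state steering [7], and they can be fitted to sequences of measurements [8]. Identifiability from a local probe has been proved for parametrized spin models [9,10]. Without such a model, one can extract coupling parameters [11] or, at infinite temperature, the spectral measure of a probe observable [12].

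Closest to our question, López Gutiérrez, Dietrich and Mendl [13] numerically recovered a two-qubit Hamiltonian by observing one qubit, starting from known initial states. In the opposite direction, Cai, Govindarajan and Junge [14] showed that if arbitrary time-dependent generators are allowed, one trajectory cannot even reveal whether the dynamics is Markovian.

We show that in the model (1) the answer is positive for all $d$ and $n$ and almost all $H$. Any one state $\rho_S\ne\mathbb 1/d$ suffices, $\rho_E$ may be unknown and mixed, and no control is applied. We first recover $H$, allowing even for initial correlations, and deduce the result for ${\cal L}$. We then turn to finite and noisy data. Throughout, "almost every" refers to Lebesgue measure. A *gauge transformation* consists of a unitary change of basis in $E$ and a shift of the energy zero. It cannot be detected on $S$.

We begin with the spectrum. Let $E_1\le\dots\le E_D$ be the eigenvalues of $H$, and let $U$ be the matrix whose columns are the eigenvectors $|a\rangle$. For a $d\times d$ matrix $X$ put

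$$\pi(X)=U^{-1}(X\otimes\mathbb 1)U,\qquad g_{ab}(X)=\pi(X)_{ab},\qquad r_{ab}=\langle a|\rho_{SE}|b\rangle .$$

Each $g_{ab}$ is a linear functional of $X$, and

$${\rm Tr}[X\rho(t)]=\sum_{a,b}e^{i(E_a-E_b)t}\,r_{ba}\,g_{ab}(X).\tag{3}$$

Almost every $H$ is *nonresonant*, meaning that

$$\sum_a k_aE_a\neq0\quad\text{for all integers }k_a\text{ with }\sum_ak_a=0,\ \ 0<\sum_a|k_a|\le6.\tag{4}$$

Assume (4), and assume that $r_{ab}\ne0$ and $g_{ab}\ne0$ for all $a\ne b$. The trajectory on any open time interval then determines the set $\Omega$ of the $D(D-1)$ distinct nonzero frequencies in (3), together with their amplitudes.

Recovering the levels from $\Omega$ is an easy case of the turnpike problem [15]. Let $w=\max\Omega$. By (4), the $x\in\Omega$ for which $w-x\in\Omega$ form two disjoint families,

$$\Omega_+=\{E_a-E_1\}_{1<a<D},\qquad\Omega_-=\{E_D-E_a\}_{1<a<D}.\tag{5}$$

Two distinct such numbers differ by an element of $\Omega$ exactly when they belong to the same family.

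Now let $(H',\rho'_{SE})$ be *any* model with environment dimension $n'\le n$ and the same trajectory. It has at most $D(D-1)$ nonzero level differences. Hence $n'=n$, and each element of $\Omega$ occurs exactly once among them. Measured from its ground level, its $D-2$ intermediate levels must form one of the families (5). After a shift and a relabelling, either $E_a'=E_a$ for all $a$ or $E'_a=-E_a$ for all $a$.

In the first case set $\tilde\pi=\pi'$ and $\tilde r=r'$. In the second, *reflected*, case set $\tilde\pi(X)=\pi'(X)^T$ and $\tilde r=r'^{\,T}$. Comparing amplitudes gives

$$\tilde g_{ab}=\lambda_{ab}\,g_{ab},\qquad\lambda_{ab}=r_{ba}/\tilde r_{ba}=\bar\lambda_{ba}\ne0\qquad(a\ne b).\tag{6}$$

The main difficulty is to remove these unknown factors, one for each frequency.

For this purpose we let $U$ range over all invertible complex matrices. A property is *generic* if it holds on a nonempty Zariski-open subset of $GL_D(\mathbb C)$. Finitely many generic properties hold simultaneously for Haar-almost every unitary, since the unitary group is connected and Zariski dense. They therefore hold for an eigenvector matrix of almost every $H$. We need the following two.

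**(G1)** For distinct $a,b,c$, each of the pairs $(g_{ac},g_{bc})$, $(g_{ca},g_{cb})$ and $(g_{ab},g_{ba})$ is linearly independent.

**(G2)** Let $p\neq q$, and call a position $(a,b)$ *admissible* if $a\ne b$, $a\ne p$ and $b\ne q$. Suppose that a $D\times D$ matrix $K$ satisfies

$$g_{ab}\wedge[K,\pi]_{ab}=0\quad\text{at all admissible positions},\tag{7}$$

that is, the functionals $g_{ab}$ and $X\mapsto[K,\pi(X)]_{ab}$ are linearly dependent. Then $K$ is the sum of a diagonal matrix, a matrix commuting with all $\pi(X)$, and a multiple of the matrix unit $|p\rangle\langle q|$.

Since the columns of $U$ can be permuted, it suffices to prove that each property is generic for one choice of labels. We use a single test matrix. Write labels as pairs $(i,\alpha)$ with $i\le d$ and $\alpha\le n$. Let $e_{ij}$ be the matrix units of $S$, let $u=(1,\dots,1)^T\in\mathbb C^n$ and $J=uu^T$, and take $U^{-1}=B:=\mathbb 1+e_{12}\otimes J$. The $n\times n$ blocks of $\pi(X)$ are then

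$$\pi(X)_{ij}=X_{ij}\mathbb 1+\big(\delta_{i1}X_{2j}-\delta_{j2}X_{i1}-n\,\delta_{i1}\delta_{j2}X_{21}\big)J.\tag{8}$$

In particular,

$$g_{(1,\alpha)(2,\beta)}(X)=\delta_{\alpha\beta}X_{12}+X_{22}-X_{11}-nX_{21},\qquad g_{(2,\alpha)(1,\alpha)}(X)=X_{21}.$$

These functionals supply an independent pair of each of the three kinds, so (G1) is generic.

The matrices listed in (G2) always solve (7). Under (G1) they span a space of dimension $D+n^2$. Indeed, the diagonal matrices (dimension $D$) meet the commutant (dimension $n^2$) only in the scalars. Their sum does not contain $|p\rangle\langle q|$, whose commutator with $\pi$ has the nonzero diagonal entry $g_{qp}$.

The rank of the linear system (7) is generically maximal. It therefore remains to show that at the test matrix its solution space has dimension at most $D+n^2$. Take $p=(2,1)$ and $q=(1,1)$, and write $\Delta(X)=[K,\pi(X)]$. At every admissible position with $g_{ab}\ne0$, Eq. (7) says that

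$$\Delta(X)_{ab}=\mu_{ab}\,\pi(X)_{ab},\tag{9}$$

with $\mu_{ab}$ independent of $X$. We apply (9) in four steps, denoting the $n\times n$ blocks of $K$ by $K_{ij}$.

(i) Let $i\ge3$ and $k\ne i$. Equation (9) applies throughout the blocks $(i,2)$ and $(1,i)$. Since $\pi(e_{k2})=B(e_{k2}\otimes\mathbb 1)$, block $(i,2)$ gives $(KB)_{ik}=0$. Since $\pi(e_{1k})=(e_{1k}\otimes\mathbb 1)B^{-1}$, block $(1,i)$ gives $(B^{-1}K)_{ki}=0$. As these hold for all $k\neq i$, we get $K_{ik}=K_{ki}=0$. Thus $K$ is the direct sum of its corner $(K_{jk})_{j,k\le2}$ and the blocks $K_{ii}$ with $i\ge3$.

(ii) For $X=e_{12}$ we have $\pi(X)=e_{12}\otimes\mathbb 1$, so $\Delta_{11}=-K_{21}$ and $\Delta_{22}=K_{21}$. The off-diagonal functionals in these two blocks are $\pm X_{21}$. For $\alpha\ne\beta$, block $(1,1)$ therefore gives $(K_{21})_{\alpha\beta}=0$ if $\beta\ne1$, and block $(2,2)$ gives the same if $\alpha\ne1$. Hence $K_{21}$ is diagonal. For $X=e_{11}$ we have $\Delta_{21}=K_{21}$ and $\pi(X)_{21}=0$, so $(K_{21})_{\alpha\alpha}=0$ for $\alpha\neq1$. At the cost of at most one dimension, we may assume $K_{21}=0$.

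(iii) Equation (9) applies throughout block $(1,2)$. This block of $\pi(X)$ vanishes for $X=e_{21}+ne_{22}$, which gives $nK_{12}=K_{12}J+JK_{12}$. Consequently

$$K_{12}=xu^T+uy^T,\qquad u^Tx=u^Ty=0 .$$

The choices $X=e_{12}$ and $X=e_{22}$ give, respectively,

$$K_{11}-K_{22}={\rm diag}(v),\qquad K_{11}J+K_{12}-JK_{22}=\mu ,$$

where $\mu$ is the matrix of multipliers in this block and $v$ is its diagonal. The diagonal of the second equation yields $y=K_{22}^Tu-K_{22}u-x$. The corner is thus fixed by $K_{22}$, $v$ and $x$, which contain $n^2+n+(n-1)$ parameters.

(iv) If the corner vanishes and $i\ge3$, then $\Delta(e_{1i})_{1i}=-K_{ii}$ and $\pi(e_{1i})_{1i}=\mathbb 1$. So $K_{ii}$ is diagonal, which leaves $(d-2)n$ parameters.

The total is at most $1+(n^2+2n-1)+(d-2)n=D+n^2$. Hence (G2) is generic.

We now pass from this infinitesimal statement to a global one. The idea of comparing tangent spaces at two configurations with equal data comes from Connelly's work on bar frameworks [16]. On the open set where no off-diagonal $g_{ab}$ vanishes, let $\Phi(U)$ be the list of lines $(\mathbb Cg_{ab})_{a\ne b}$, a point in a product of projective spaces. Let ${\cal Y}$ be the Zariski closure of the image of $\Phi$. Let ${\cal Y}^T$ be its image under the interchange $(a,b)\leftrightarrow(b,a)$. Two more properties are generic.

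**(G3)** The point $\Phi(U)$ is a smooth point of ${\cal Y}$, and $d\Phi_U$ maps onto its tangent space.

**(G4)** Either ${\cal Y}^T={\cal Y}$ or $\Phi(U)\notin{\cal Y}^T$.

Property (G3) is generic smoothness, valid for every dominant morphism of irreducible complex varieties [17]. Property (G4) holds because ${\cal Y}$ and ${\cal Y}^T$ are irreducible and have equal dimension.

Assume (G1)–(G4) for the true model. Nothing is assumed about the competing one. Conjugating $\tilde\pi$ by $\exp(s|p\rangle\langle q|)$ produces a curve of lists of lines, which by (6) passes through $\Phi(U)$ at $s=0$. The curve lies in ${\cal Y}$. In the reflected case this follows from (G4), because then $\Phi(U)\in{\cal Y}^T$. By (G3) there is a matrix $K$ such that

$$\big[\,|p\rangle\langle q|,\tilde\pi\big]_{ab}\equiv\lambda_{ab}[K,\pi]_{ab}\pmod{\mathbb Cg_{ab}}\qquad(a\ne b).$$

The left side vanishes at admissible positions, so (G2) applies. Diagonal matrices contribute only multiples of $g_{ab}$. Hence, for some number $z_{pq}$,

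$$\delta_{ap}\tilde g_{qb}-\delta_{bq}\tilde g_{ap}\equiv z_{pq}\lambda_{ab}\big(\delta_{ap}g_{qb}-\delta_{bq}g_{ap}\big)\pmod{\mathbb Cg_{ab}}.\tag{10}$$

For $b\notin\{p,q\}$, the positions $(p,b)$ and $(b,q)$ together with (G1) give

$$\lambda_{qb}=z_{pq}\lambda_{pb},\qquad\lambda_{bp}=z_{pq}\lambda_{bq}.\tag{11}$$

Since $\lambda_{ba}=\bar\lambda_{ab}$, it follows that $|z_{pq}|=1$ and that all $\lambda_{ab}$ have the same modulus.

Choose the phases of the primed eigenvectors so that $\lambda_{b1}>0$ for all $b\ne1$. Then (11) gives $z_{pq}=1$ for $p,q\ne1$. On the labels $2,\dots,D$, the numbers $\lambda_{ab}$ are therefore constant along rows and along columns. As $D-1\ge3$, they share one value $\lambda$, which is real. After changing the sign of the first primed eigenvector if necessary, all $\lambda_{ab}$ equal $\lambda$ and all $z_{pq}$ equal $1$.

The position $(p,q)$ in (10) now shows that $(\tilde g_{qq}-\lambda g_{qq})-(\tilde g_{pp}-\lambda g_{pp})$ is a multiple of $g_{pq}$. Exchanging $p$ and $q$ shows that it is also a multiple of $g_{qp}$, so it vanishes by (G1). Thus $\tilde\pi(X)-\lambda\pi(X)$ is a scalar matrix, and taking traces gives

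$$\tilde\pi(X)=\lambda\,\pi(X)\qquad\text{whenever }{\rm Tr}X=0.\tag{12}$$

In the unreflected case both maps preserve commutators, so $\lambda=1$. Then $U'U^\dagger$ commutes with all $X\otimes\mathbb 1$ and is a unitary on $E$. Moreover $r'_{ab}=r_{ab}$ for $a\ne b$.

In the reflected case $\tilde\pi$ reverses commutators, so $\lambda=-1$. Every traceless $X$ must then have the same spectrum as $-X$, which forces $d=2$. Let $\Theta$ be complex conjugation followed by $\sigma_y\otimes\mathbb 1$. For traceless Hermitian $X$ we have $\langle\Theta b|X\otimes\mathbb 1|\Theta a\rangle=-g_{ab}(X)$. So (12) shows that the primed eigenvectors are the $\Theta|a\rangle$, up to a unitary on $E$. Moreover $r'_{ba}=-r_{ab}$ for $a\ne b$. We have proved:

> **(I)** *For almost every $H$, the following holds for every joint state $\rho_{SE}$ with $r_{ab}\ne0$ for all $a\ne b$. If a model $(H',\rho'_{SE})$ with $n'\le n$ has the same trajectory on an open time interval, then $n'=n$ and, after a gauge transformation, either*
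>
> *(a) $H'=H$, and $\rho'_{SE}-\rho_{SE}$ commutes with $H$; or*
>
> *(b) $d=2$, $H'=-\Theta H\Theta^{-1}$, and $\rho_{SE}+\Theta^{-1}\rho'_{SE}\Theta$ commutes with $H$.*

To obtain the Liouvillian, fix $\rho_S\ne\mathbb 1/d$ and any $\rho_E$. For a nonscalar matrix $Y$, each off-diagonal entry of $U^\dagger YU$ is a nonzero real-analytic function on the unitary group. For almost every $H$, therefore, neither $\rho_S\otimes\rho_E$ nor $\rho_S\otimes\mathbb 1$ has a vanishing off-diagonal entry in the energy basis. In particular, (I) applies.

Let the competing model also start from a product state. By analyticity the trajectories agree at $t=0$, so this state is $\rho_S\otimes\rho'_E$. In the cases (a) and (b), respectively, the operator

$$\rho_S\otimes(\rho_E'-\rho_E)\qquad\text{or}\qquad\rho_S\otimes\rho_E+(\mathbb 1-\rho_S)\otimes\bar\rho'_E$$

is diagonal in the energy basis. It also commutes with $\rho_S\otimes\mathbb 1$, so it is scalar. In case (a) this gives $\rho_E'=\rho_E$.

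In case (b) it gives $\rho_E=\rho'_E=\mathbb 1/n$, because $\rho_S$ and $\mathbb 1-\rho_S$ are linearly independent. Both dynamical maps then fix $\mathbb 1$. Since $e^{-iH't}=\Theta e^{-iHt}\Theta^{-1}$, they are conjugate under the spin flip, which acts as $-1$ on traceless Hermitian matrices. They are therefore equal. This establishes our main result.

> **(II)** *Fix any $\rho_S\ne\mathbb 1/d$ and any $\rho_E$. For almost every $H$, every model with $n'\le n$ and a product initial state that reproduces the trajectory of $\rho_S\otimes\rho_E$ on an open time interval has the same ${\cal T}(t)$ and ${\cal L}(t)$ at all times. Unless $d=2$ and $\rho_E=\mathbb 1/n$, it is gauge equivalent to $(H,\rho_E)$.*

Gauge equivalence also fixes the statistics of every experiment with intermediate operations on $S$, although none was performed.

Next we count the data needed. Let $\rho_S$ be known, and let the true model satisfy (II). Draw pairs $(t_j,X_j)$ independently from a probability density on a time interval times the Hermitian $d\times d$ matrices, and record the numbers ${\rm Tr}[X_j\rho(t_j)]$. We use a dimension argument of the kind given by Sontag [18].

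By a gauge transformation, any competitor can be given a traceless $H'$, a diagonal $\rho_E'$, and real entries $\langle1,\alpha|H'|1,1\rangle$ for $2\le\alpha\le n'$. The competitors thus lie in finitely many real affine spaces of dimension at most $D^2-1$. Consider the open subsets on which the trajectory differs from the true one.

Suppose that the competitors not yet excluded are covered by countably many connected analytic submanifolds of these subsets, of dimension at most $k$. Choose a point in each. Almost surely the next recorded number excludes all the chosen points. On each submanifold, the survivors then lie in the zero set of a nonzero analytic function. For $k=0$ this set is empty. Otherwise it is covered by countably many analytic submanifolds of dimension at most $k-1$, because at each zero some partial derivative vanishes with nonzero gradient. After $D^2$ steps no competitor survives.

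Conversely, fix any $D^2-2$ expectation values, with arbitrary preparations, times and observables. They are analytic functions of $(H,\rho_E)$, which has $D^2+n^2-1$ real parameters. By the constant rank theorem, their level set through almost every model has dimension at least $n^2+1$. A gauge class has dimension at most $n^2$, and by (II) models outside it have a different Liouvillian. Hence:

> **(III)** *Under the hypotheses of (II), with $\rho_S$ known, $D^2$ randomly chosen expectation values from the one trajectory almost surely determine ${\cal L}(t)$ at all times. Any fixed set of $D^2-2$ expectation values fails to do so for almost every $(H,\rho_E)$, however many initial states it uses.*

For a pure joint state $|\psi\rangle=\sum_ac_a|a\rangle$ the reconstruction is explicit. Reshape $|a\rangle$ into a $d\times n$ matrix $A_a$, and put $C_a=c_aA_a$. Then

$$\rho(t)=\sum_{a,b}e^{-i(E_a-E_b)t}M_{ab},\qquad M_{ab}=C_aC_b^\dagger.\tag{13}$$

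The data give the off-diagonal blocks of the rank-$n$ matrix $M=(M_{ab})$. For a set $I$ of labels, let $A_I$ and $C_I$ be the vertical stacks of the corresponding blocks. For each $a$, fix disjoint sets $I,I'$ of size $\lceil n/2\rceil$ that do not contain $a$. If $C_I$ and $C_{I'}$ have rank $n$, substitution gives

$$M_{aa}=M_{aI'}\,(M_{II'})^{+}M_{Ia},\tag{14}$$

where $+$ denotes the pseudoinverse. This way of filling in a diagonal is familiar from factor analysis [19]. Factoring $M$ now gives all $C_a$ up to a common unitary on $E$. Read as vectors, they yield

$$H=\sum_aE_a\frac{|C_a\rangle\langle C_a|}{\langle C_a|C_a\rangle},\qquad|\psi\rangle=\sum_a|C_a\rangle.\tag{15}$$

We must still choose between the two spectra (5). The wrong choice replaces $M_{ab}$ by $M_{ba}$. For $d=2$ and $a\neq b$, tracelessness gives $M_{ba}=-(\sigma_y\bar C_a)(\sigma_y\bar C_b)^\dagger$. The completion (14) then has total trace $-1$ instead of $+1$.

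For $d\ge3$, take disjoint label sets $I,I'$ of sizes $n$ and $2n$. Form the $2n\times2n$ matrix with entries $(M_{ab})_{i3}$, whose rows are indexed by $(a,i)\in I\times\{1,2\}$ and whose columns are indexed by $b\in I'$. For the right choice its rank is at most $n$. For the wrong choice its entries are $\sum_\alpha(\bar C_a)_{3\alpha}(C_b)_{i\alpha}$. Up to the factors $\bar c_a$ and $c_b$, it then equals $(U_1^\dagger\otimes\mathbb 1_2)U_2$, where

$$U_1=\big((A_a)_{3\alpha}\big)_{\alpha,\;a\in I},\qquad U_2=\big((A_b)_{i\alpha}\big)_{(\alpha,\,i\le2),\;b\in I'}$$

are square submatrices of $U$. It is invertible whenever they are.

To control noise we use smoothed analysis [20]. Let $H=H_0+\gamma\Gamma$, where $H_0$ is arbitrary with $\|H_0\|\le1$, $0<\gamma\le1$, and the Hermitian matrix $\Gamma$ has density proportional to $e^{-{\rm Tr}\,\Gamma^2/2}$. The state $\psi$ is arbitrary but independent of $\Gamma$. Fix a failure probability $\eta$. We claim that there is a $\kappa\le1/D$, with $1/\kappa$ polynomial in $D,1/\gamma,1/\eta$, such that with probability at least $1-\eta/2$:

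- $\|H\|_F\le1/\kappa$, and all the sums (4) have modulus at least $\kappa$;
- all $|c_a|$ and all $\|A_aA_b^\dagger\|_F$ with $a\ne b$ are at least $\kappa$;
- the $O(D)$ matrices $A_I,A_{I'},U_1,U_2$ used above, for either choice of spectrum, have least singular value $s_{\min}\ge\kappa$.

The norm bound follows from $\mathbb E\|\Gamma\|_F^2=D^2$ and Markov's inequality. With randomly ordered eigenvalues, the joint density of the spectrum and $U$ is proportional to

$$\prod_{a<b}(E_a-E_b)^2\,\exp\!\big(-\|U\,{\rm diag}(E_a)\,U^\dagger-H_0\|_F^2/2\gamma^2\big).$$

As a function of one $E_a$, this is the square of a combination of the first $D$ Hermite functions, shifted and dilated by $\sqrt2\gamma$. Normalized Hermite functions are bounded by $1$. By Cauchy–Schwarz, the conditional density of $E_a$ is at most $D/\gamma$. Each of the at most $(2D+1)^6$ sums (4) is therefore below $\kappa$ in modulus with probability at most $2\kappa D/\gamma$.

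For the other bounds, condition on a spectrum of polynomially bounded norm. The logarithm of the density $f$ of $U$ then has Lipschitz constant at most $2\sqrt D\|H\|_F/\gamma^2$. Let $Z$ be an independent standard complex Gaussian matrix. Factor $\mathbb 1+\nu Z=QR$, with $Q$ unitary and $R$ upper triangular with positive diagonal.

If $x=\nu\|Z\|\le1/2$, the diagonal entries of $R$ are at least $1-x$ and its columns have norm at most $1+x$. Hence $\|R-\mathbb 1\|_F^2\le5Dx$ and $\|Q-\mathbb 1\|=O(\sqrt{Dx})$. For a suitable polynomial $1/\nu$, there is thus an event ${\cal G}$ of probability at least $1/2$, depending only on $Z$, on which $\|R\|\le2$ and right multiplication by $Q$ changes $f$ by at most a factor $2$. For every measurable set ${\cal B}$ it follows that

$$P(U\in{\cal B})\le4\,P(UQ\in{\cal B},\,{\cal G}),\qquad UQ=(U+\nu Z')R^{-1},\tag{16}$$

where $Z'=UZ$ is standard Gaussian and independent of $U$.

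For each required bound, order the columns so that those involved come first. A square submatrix of these columns of $UQ$ has, on ${\cal G}$, at least half the $s_{\min}$ of the corresponding submatrix of $U+\nu Z'$. The same holds for a stack $A_I$, on which the triangular factor acts from the left. The $s_{\min}$ of a stack is in turn at least that of any $n$ of its rows.

In a $k\times k$ matrix perturbed by $\nu$ times a standard complex Gaussian matrix, a given column lies within distance $x$ of the span of the others with probability at most $x^2/\nu^2$. The least of these distances is at most $\sqrt k\,s_{\min}$, so

$$P(s_{\min}\le x)\le k^2x^2/\nu^2.$$

With (16), this covers the singular values. It also covers the $c_a$, by taking $k=1$ in a basis containing $\psi$.

Finally, let $|a\rangle,|b\rangle$ be the first two columns of $UQ$, and let $|v\rangle$ be the second column of $U+\nu Z'$. Let $X$ cyclically permute an eigenbasis of ${\rm Tr}_E|a\rangle\langle a|$, so that $X$ is unitary and $\langle a|X\otimes\mathbb 1|a\rangle=0$. On ${\cal G}$,

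$$\sqrt d\,\|A_aA_b^\dagger\|_F\ge|\langle a|X\otimes\mathbb 1|b\rangle|\ge\tfrac12|\langle a|X\otimes\mathbb 1|v\rangle| .$$

Given $U$ and $|a\rangle$, the last matrix element is complex Gaussian with variance $\nu^2$. Its modulus is below $x$ with probability at most $x^2/\nu^2$. A union bound proves the claim.

Assume these bounds. The frequencies in (13) then lie in $[-2/\kappa,2/\kappa]$ and are separated by at least $\kappa$. Their amplitudes, including the constant term, have Frobenius norms between $\kappa^3$ and $1$. In

$$F_\tau(x)=\frac1\tau\int_0^\tau\rho(t)e^{ixt}\,dt$$

the amplitude of frequency $\omega$ is multiplied by $\phi((x-\omega)\tau)$, where $|\phi(y)|\le2/|y|$ and $|\phi(y)-1|\le|y|$. All frequencies other than the one nearest to $x$ together contribute at most $4D^2/(\kappa\tau)$.

Take $\tau\ge16D^2/\kappa^4$, and scan $[-3/\kappa,3/\kappa]$ on a grid of spacing $1/(4\tau)$. At the grid point nearest to a frequency, $\|F_\tau\|_F\ge5\kappa^3/8$. At distance at least $16/(\kappa^3\tau)$ from all frequencies, $\|F_\tau\|_F\le3\kappa^3/8$. Thresholding thus locates every frequency to within $16/(\kappa^3\tau)$. Evaluating $F_{\tau_0}$ at the located point gives its amplitude with error at most

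$$\frac{4D^2}{\kappa\tau_0}+\frac{16\tau_0}{\kappa^3\tau}.$$

Choosing first $\tau_0$ and then $\tau$ polynomially large gives any prescribed inverse-polynomial accuracy $\delta$. The integrands have derivatives of size $O(1/\kappa)$, so polynomially many sampling times suffice. At each of them, ordinary state tomography on $S$ gives the required accuracy with polynomially many copies and total failure probability $\eta/2$.

The remaining steps are stable. For $\delta$ below a fixed multiple of $\kappa$, all additive relations used in (5) are decided correctly. The $n$th singular value of $M_{II'}$ is at least $\kappa^4$. So is the least singular value in the test for $d\ge3$ when the spectrum is chosen wrongly.

In (14) we truncate the estimate of $M_{II'}$ to rank $n$ and use the bound $\|P^+-P'^+\|\le3\|P^+\|\|P'^+\|\|P-P'\|$, valid for matrices of equal rank [21]. We then replace the estimate of $M$ by the nearest positive semidefinite matrix $\hat C\hat C^\dagger$ of rank at most $n$. With $M=CC^\dagger$, the Powers–Størmer inequality [22] implies

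$$\min_{V\ \rm unitary}\|\hat C-CV\|_F^2\le\|\hat C\hat C^\dagger-M\|_1 .$$

Since $\|C_a\|_F\ge\kappa$, the errors in (15) are at most ${\rm poly}(D,1/\kappa)\sqrt\delta$. We conclude:

> **(IV)** *Let $H=H_0+\gamma\Gamma$ as above, and let $\psi$ be an unknown pure joint state. Given $d,n,\gamma,\varepsilon,\eta$, with probability at least $1-\eta$ the algorithm returns $\hat H$ and $\hat\psi$ that satisfy $\|\hat H-H\|\le\varepsilon$ and $\|\hat\psi-\psi\|\le\varepsilon$ after a gauge transformation. Each experiment consists of free evolution from $\psi$ and one measurement on $S$. The number of experiments, their duration and the computation time are polynomial in $D,1/\gamma,1/\varepsilon,1/\eta$.*

If $\psi$ is a product state, define $\hat{\cal T}$ from $\hat H$ and ${\rm Tr}_S|\hat\psi\rangle\langle\hat\psi|$. In diamond norm, $\|\hat{\cal T}-{\cal T}\|\le2\varepsilon(1+t)$ for $t\ge0$, and the time derivatives differ by at most $2\varepsilon+4\varepsilon\|H\|(1+t)$. Equation (2) then gives

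$$\|\hat{\cal L}(t)-{\cal L}(t)\|=O\!\big(\varepsilon\,(1+t)(1+\|H\|)\,\|{\cal T}(t)^{-1}\|^2\big)\tag{17}$$

whenever $4\varepsilon(1+t)\|{\cal T}(t)^{-1}\|\le1$.

The cost in (IV) is polynomial in the dimension, not in the number of particles. For mixed states, (I)–(III) establish uniqueness, but we do not give an efficient algorithm. The following examples show that the qualifications in (I) and (II) cannot be dropped.

*Example A.* – Let $S$ be a qubit, and suppose $\rho_{SE}\le\mathbb 1/n$. The model

$$H'=-\Theta H\Theta^{-1},\qquad\rho'_{SE}=\mathbb 1/n-\Theta\rho_{SE}\Theta^{-1}$$

has trajectory $\mathbb 1-(\mathbb 1-\rho(t))=\rho(t)$. Its lowest and highest energy gaps are interchanged, so by (4) it is not gauge equivalent to the original model. Thus case (b) occurs. For $\rho_{SE}=\rho_S\otimes\mathbb 1/n$ the two initial states coincide, which is the exception in (II).

The freedom left in case (a) also occurs. If $n>d$, the $D$ matrices ${\rm Tr}_E|a\rangle\langle a|$ satisfy a real linear relation with coefficients $s_a$. Adding a small multiple of $\sum_as_a|a\rangle\langle a|$ to a full-rank $\rho_{SE}$ leaves the trajectory unchanged.

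*Example B.* – Consider the resonant Jaynes–Cummings model treated in Ref. [1], truncated to $n\ge3$ photon levels. Let $f_k$ couple $|e,k-1\rangle$ to $|g,k\rangle$, and let the field contain $m$ photons, with $1\le m\le n-2$. An initially excited atom has a diagonal density matrix with excited population $\cos^2(f_{m+1}t)$, independent of $f_m$. An atom prepared in its ground state has ground population $\cos^2(f_mt)$. The first trajectory therefore does not determine ${\cal L}$ when the Hamiltonian is unrestricted, and "almost every" cannot be replaced by "every" in (II). By (IV), an inverse-polynomial random perturbation of this Hamiltonian makes the perturbed model recoverable at polynomial cost.

*Example C.* – A bound on the environment dimension is also necessary. Take a generic $H$ and a pure product state $\psi=\varphi\otimes\chi$. Add to the environment an uncoupled qubit with levels $0$ and $E_1-E_2$, prepared in $|+\rangle$. The states $|1\rangle|0\rangle$ and $|2\rangle|1\rangle$, whose first factors are eigenvectors of $H$, now both have energy $E_1$. Their combination

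$$|v\rangle\propto\bar c_2|1\rangle|0\rangle-\bar c_1|2\rangle|1\rangle$$

is orthogonal to the initial state. Adding $s|v\rangle\langle v|$ to the Hamiltonian therefore leaves the trajectory unchanged for every real $s$.

For almost every $H$, a generic second preparation $\tilde\varphi\otimes\chi\otimes|+\rangle$ overlaps both $|v\rangle$ and $|3\rangle|0\rangle$. For large $s$ its trajectory contains the frequency $E_1+s-E_3$, with amplitude a nonzero multiple of $A_1A_3^\dagger$. An environment of dimension $2n$ thus admits a continuum of different Liouvillians that share the observed trajectory.
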